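\documentclass[a4paper, reqno, 11pt]{amsart}

\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\dd}{\mathrm{d}}

\allowdisplaybreaks
\numberwithin{equation}{section}

\begin{document}

\title[Invariant measures by local monotonicity]{A short proof of the existence of invariant measures for the one-dimensional stochastic Navier-Stokes-Korteweg equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Donatelli, Pescatore and Spirito recently showed that the damped stochastic Navier-Stokes-Korteweg equations on the circle have an invariant measure. We give a simpler proof, with the same exponents, the same noise and the same bound on the mean entropy dissipation. The main point is that, away from vacuum, the drift is locally monotone for a constant-coefficient scalar product on $H^1\times L^2$. This one inequality gives uniqueness and the Feller property. Applied to a solution and its translates, it also gives the higher regularity. It replaces the pathwise entropy, higher-order and relative entropy estimates of the original argument. The proof is self-contained and includes the construction of the Markov semigroup.
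\end{abstract}

\maketitle

\section{Introduction}
\noindent
This note concerns a viscous capillary fluid on $\T=\R/\mathbb Z$, stirred by a random force and slowed by friction. Its density $\rho$ and velocity $u$ obey
\begin{equation}\label{NSK}
\begin{cases}
\rho_t+(\rho u)_x=0,\\
\dd(\rho u)+\big[(\rho u^2)_x+p(\rho)_x\big]\dd t=\big[(\rho^\alpha u_x)_x+\rho G_x-\varepsilon\rho u\big]\dd t+\rho\,\sigma(x)\,\dd W,
\end{cases}
\end{equation}
where
\[
p(\rho)=a^2\rho^\gamma,\qquad G=(\rho^\beta\rho_x)_x-\frac\beta2\rho^{\beta-1}\rho_x^2 ,
\]
and $a,\varepsilon>0$, $\gamma\ge1$, $\alpha\ge0$, $\beta\in\R$ are fixed. The term $\rho G_x$ is the divergence of the Korteweg tensor with capillarity coefficient $\rho^\beta$. The noise is described in Section \ref{Sec2}. The state of the fluid belongs to
\[
\X=\Big\{(\rho,u)\in H^2(\T)\times H^1(\T):\ \rho>0,\ \int_\T\rho\,dx=1\Big\},
\]
and $\X_{1,0}$ stands for this set with the distance of $H^1\times L^2$.

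Three restrictions on the exponents play a role: strong coercivity, absence of vacuum, and a condition for tightness. They read
\begin{gather}
2\alpha-4\le\beta\le2\alpha-1,\tag{SCC}\label{SCC}\\
\alpha\le\tfrac12\quad\text{or}\quad\beta\le-2,\tag{NV}\label{NV}\\
s:=\alpha+\beta+1\le0.\tag{T}\label{T}
\end{gather}
Throughout, we write
\[
\ell=\log\rho,\qquad Y=\ell_{xx}+\frac s3\,\ell_x^2,\qquad \kappa=\frac{(2\alpha-1-\beta)(\beta-2\alpha+4)}{18},
\]
so that \eqref{SCC} means $\kappa\ge0$. The entropy dissipation is
\begin{equation}\label{defD}
\D[\rho,u]=\int_\T\Big(\frac12\rho^\alpha u_x^2+\varepsilon\rho u^2+\frac{\gamma a^2}{2}\rho^{\gamma+\alpha-1}\ell_x^2+\frac12\rho^s\big(Y^2+\kappa\,\ell_x^4\big)\Big)dx .
\end{equation}
This is the functional of \cite{DPS} written as a sum of squares; see Remark \ref{same D}. Our purpose is a new proof of the following result of Donatelli, Pescatore and Spirito \cite[Theorem 1.1]{DPS}.

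\begin{theorem}\label{main}
Let $\gamma\ge1$, let the noise satisfy \eqref{noise}, and suppose that either
\begin{itemize}
\item[(1)] $\alpha\in[0,\frac12]$ and $\beta\in[2\alpha-4,-1-\alpha]$, or
\item[(2)] $\alpha\in(\frac12,1]$ and $\beta\in[2\alpha-4,-2]$.
\end{itemize}
Then the Markov semigroup $\cP_t$ of \eqref{NSK} has an invariant Borel probability measure $\nu$ on $\X_{1,0}$ such that
\begin{equation}\label{main bound}
\int_\X\D[\rho,u]\,d\nu(\rho,u)\le\frac12\|\sigma\|_{L^\infty}^2 .
\end{equation}
\end{theorem}

\noindent
In both cases \eqref{SCC}, \eqref{NV} and \eqref{T} hold, and nothing else about $\alpha$ and $\beta$ will be used.

\subsection{Comparisons with previous results}
As in \cite{DPS}, the measure comes from the Krylov-Bogoliubov method, and tightness comes from a Bresch-Desjardins entropy. The difference lies in the construction of the semigroup and in its Feller property, which take up most of the work in \cite{DPS}.

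There, two solutions are compared through their relative entropy \cite[Section 4 and Appendix A]{DPS}. That balance dissipates only the velocity difference, and its Gronwall factor contains the $H^3\times H^2$ norm of one solution. This norm is bounded by a higher-order estimate \cite[Proposition 3.4]{DPS}, which in turn rests on a second, pathwise entropy estimate \cite[Proposition 3.3]{DPS}. The existence of solutions needs further approximation and compactness arguments, outlined in \cite[Remark 2.2]{DPS}.

We compare two solutions in a fixed Hilbert norm, chosen so that the differences of the velocities and of the density gradients are \emph{both} dissipated (Lemma \ref{key}). This has three consequences.
\begin{itemize}
\item No relative entropy identity is needed. All lower-order terms have the same form and are estimated together, and the Gronwall factor contains only the squared $H^2\times H^1$ norm of one solution.
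\item No separate higher-order computation is needed. A translate of a solution is a solution for the translated noise, so the $H^2\times H^1$ bound is a special case of the stability bound. Both bounds hold for Fourier truncations, which gives existence directly in $\X$.
\item No pathwise entropy estimate is needed. The Gronwall factor is controlled by $\D$, so a single application of It\^o's formula excludes blow-up and also yields tightness.
\end{itemize}
In addition, \eqref{defD} lets us prove that $\D$ has compact sublevel sets without separating the cases $s=0$, $s<0$, $\gamma+\alpha=1$ and $\gamma+\alpha>1$. No result of \cite{DPS} or \cite{Pesc} is used in the proofs.

\subsection{Related work and origin of the tools}
Invariant measures for a one-dimensional compressible fluid without capillarity were constructed by Coti Zelati, Glatt-Holtz and Trivisa \cite{CGT}, for linear pressure and constant viscosity. Pescatore \cite{Pesc} proved global well-posedness of the undamped Korteweg system with multiplicative noise under \eqref{SCC} and \eqref{NV}.

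The entropy method goes back to Bresch and Desjardins \cite{BD}, and the particular entropy \eqref{defE} is that of \cite{DPS}. Condition \eqref{SCC} is due to Germain and LeFloch \cite{GL}; see also \cite{ABS}. The representation of the capillary dissipation as a sum of squares appears, in other notation, in \cite[Section 3]{DPS}. The unknown $\theta_x$ of Section \ref{Sec2} comes from Benzoni-Gavage, Danchin and Descombes \cite{BDD}. That viscosity and capillarity together act parabolically on the density is known from \cite{DD,Kot}. Adding a small mixed term to an energy is a classical device, and it is used in \cite[Proposition 3.4]{DPS} for the derivatives of a single solution. Local monotonicity is the notion of Liu and R\"ockner \cite{LR}, and regularity by translations is Nirenberg's method \cite{Nir}. Our contribution is to use the mixed term for the \emph{difference} of two solutions and to derive the whole pathwise theory from the resulting inequality.

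\medskip\noindent
\textbf{Organization of the paper.} Section \ref{Sec2} fixes the setting and puts \eqref{NSK} in parabolic form. Section \ref{Sec3} treats the entropy. Section \ref{Sec4} contains the monotonicity inequality and the proof of well-posedness. Theorem \ref{main} is proved in Section \ref{Sec5}.

\section{Stochastic setting and well-posedness}\label{Sec2}
\noindent
\textbf{Notation and conventions.} Subscripts $t$ and $x$ are derivatives, and integrals with no domain are taken over $\T$ with respect to $dx$. All constants may depend on $a,\varepsilon,\gamma,\alpha,\beta$. For $j=0,1,2$ we put $Z_j=H^{j+1}(\T)\times H^j(\T)$, with the norms
\[
\|(\theta,u)\|_0^2=\|\theta\|_{H^1}^2+\|u\|_{L^2}^2,\qquad \|z\|_{j+1}^2=\|z\|_0^2+\|z_x\|_j^2 .
\]
Besides elementary Sobolev inequalities, we use three textbook facts.
\begin{itemize}
\item[(F1)] The space $L^2(0,T;Z_2)\cap H^1(0,T;Z_0)$ embeds continuously in $C([0,T];Z_1)$, and compactly in $C([0,T];Z_0)$ and in $L^2(0,T;Z_1)$; see \cite[Chapter 1]{LM} and \cite{Simon}.
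\item[(F2)] It\^o's formula holds in a separable Hilbert space for $C^2$ functions which, together with their first two derivatives, are uniformly continuous on bounded sets \cite[Chapter 4]{DZ}.
\item[(F3)] On any metric space, a tight sequence of probability measures has a subsequence $\nu_j$ converging weakly to a probability measure $\nu$, and $\nu(A)\le\liminf_j\nu_j(A)$ for open sets $A$ \cite[Theorems 5.1 and 2.1]{Bill}.
\end{itemize}

\subsection{Stochastic setting}
Let $W^1,W^2,\dots$ be independent standard Wiener processes on a filtered probability space $(\Omega,\mathcal F,(\mathcal F_t),\mathbb P)$ satisfying the usual conditions. The noise is $\sigma\,\dd W=\sum_k\sigma_k\,\dd W^k$, with deterministic coefficients such that
\begin{equation}\label{noise}
\sum_{k\ge1}\|\sigma_k\|_{H^2}^2<\infty .
\end{equation}
Thus $\|\sigma\|_{L^\infty}^2:=\sup_x\sum_k\sigma_k(x)^2$ is finite, and $w(t)=\sum_k\sigma_kW^k(t)$ is an $H^2$-valued Wiener process. The next statement is \cite[Theorem 2.1]{DPS}. We prove it in Section \ref{Sec4}.

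\begin{theorem}\label{wp}
Assume \eqref{noise}, \eqref{SCC} and \eqref{NV}. For every $(\rho_0,u_0)\in\X$, system \eqref{NSK} has a pathwise unique global adapted solution such that, almost surely and for all $T>0$,
\begin{equation}\label{class}
(\rho,u)\in C([0,T];H^2\times H^1)\cap L^2(0,T;H^3\times H^2),\qquad\rho>0 .
\end{equation}
\end{theorem}

Mass is conserved, so the solution stays in $\X$. For bounded Borel functions $\phi$ on $\X_{1,0}$ we set $\cP_t\phi(\rho_0,u_0)=\mathbb E\,\phi(\rho(t),u(t))$. A probability measure $\nu$ is \emph{invariant} if $\int_\X\cP_t\phi\,d\nu=\int_\X\phi\,d\nu$ for all $t\ge0$ and all $\phi\in C_b(\X_{1,0})$.

\subsection{Parabolic form of the system}
The function $\Theta(\rho)=\int_1^\rho r^{(\beta-1)/2}dr$ is a diffeomorphism of $(0,\infty)$ onto an open interval $J$. We put $\theta=\Theta(\rho)$ and identify $(\rho,u)$ with $z=(\theta,u)$. This identification preserves the class \eqref{class}, and it is a homeomorphism from $\{\rho>0\}\subset H^1\times L^2$ onto the open set
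\[
\cO=\{(\theta,u)\in Z_0:\ \theta(\T)\subset J\}.
\]
For $R\ge1$ let
\[
B_R=\{z\in\cO:\ \|z\|_0\le R,\ R^{-1}\le\rho\le R\}.
\]
These sets are translation invariant and closed in $Z_0$. Since $H^1\subset C(\T)$, each compact subset of $\cO$ has, for some $r>0$, its closed $r$-neighbourhood inside some $B_R$.

We regard $b=\rho^{(\beta+1)/2}$, $m=\rho^{\alpha-1}$ and $p'(\rho)$ as smooth positive functions of $\theta\in J$. Then $\theta_x=b\,\ell_x$ and $G=b\,\theta_{xx}+\frac12\theta_x^2$. In the class \eqref{class} the density is absolutely continuous in time with values in $H^1$, so $\dd(\rho u)=\rho\,\dd u+u\rho_t\,\dd t$. Hence \eqref{NSK} is equivalent to
\begin{equation}\label{abstract}
z(t)=z_0+\int_0^tF(z)\,dt'+\xi(t),\qquad \xi=(0,w),
\end{equation}
where $F=(F^1,F^2)$ is given by
\begin{align*}
F^1(z)&=-b\,u_x-u\theta_x,\\
F^2(z)&=(b\,\theta_{xx}+m\,u_x)_x+\theta_x\theta_{xx}-uu_x+\frac mb\,\theta_xu_x-\frac{p'}b\,\theta_x-\varepsilon u .
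\end{align*}
Introduce the linear map $U[z]=(\theta_x,u)$. Differentiating $F^1$, we obtain
\begin{equation}\label{structure}
U[F(z)]=\big(M(\theta)\,U[z]_x\big)_x+N(z),\qquad M=\begin{pmatrix}0&-b\\ b&m\end{pmatrix}.
\end{equation}
All that matters about the remaining terms is that $F^1$ and both components of $N$ are finite sums of products
\begin{equation}\label{monomial}
f(\theta)\,g_0\,g_1,\qquad f\in C^\infty(J),\quad g_0\in\{1,\theta_x,u\},\quad g_1\in\{\theta_x,u,\theta_{xx},u_x\}.
\end{equation}
In particular $F:\cO\cap Z_2\to Z_0$ is locally Lipschitz for the norm of $Z_2$, and
\begin{equation}\label{growth}
\|F(z)\|_0\le C(R)\big(1+\|z\|_1^2+\|z\|_2\big),\qquad z\in B_R\cap Z_2 .
\end{equation}

\section{A priori estimates}\label{Sec3}
\noindent
This section involves neither time nor randomness. Let $Q=\rho^{\alpha-2}\rho_x$, and let $h,I\ge0$ be the convex functions which vanish at $\rho=1$ together with their first derivatives and satisfy $h''=p'(\rho)/\rho$ and $I''=\frac\varepsilon2\rho^{\alpha-2}$. The entropy is
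\begin{equation}\label{defE}
\E(z)=\int\Big(\frac14\rho u^2+\frac14\rho(u+Q)^2+\frac12\rho^\beta\rho_x^2+h(\rho)+I(\rho)\Big).
\end{equation}
Its integrand is a quadratic polynomial in $(\theta_x,u)$ with coefficients smooth in $\theta$. Hence $\E$ is a smooth nonnegative function on $\cO$.

Since $3\rho^sY\ell_x^2=(\rho^s\ell_x^3)_x$, the functions $Y$ and $\ell_x^2$ are orthogonal in $L^2(\rho^sdx)$. Therefore, for $\ell\in H^2$ and $\lambda,\lambda'\in\R$,
\begin{equation}\label{orth}
\int\rho^s(\ell_{xx}+\lambda\ell_x^2)(\ell_{xx}+\lambda'\ell_x^2)=\int\rho^s\Big(Y^2+\big(\lambda-\tfrac s3\big)\big(\lambda'-\tfrac s3\big)\ell_x^4\Big).
\end{equation}

\begin{proposition}\label{entropy identity}
For every $z\in\cO\cap Z_2$ we have $\E'(z)F(z)=-\D[z]$.
\end{proposition}

\begin{proof}
Denote by a dot the derivative in the direction $F(z)$, and put $\Psi=h'(\rho)-G$. Then
\[
\dot\rho=-(\rho u)_x,\qquad \dot u+uu_x=\frac{(\rho^\alpha u_x)_x}{\rho}-\Psi_x-\varepsilon u,\qquad \dot Q+uQ_x=-\frac{(\rho^\alpha u_x)_x}{\rho},
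\]
where the last equation follows from $\dot Q=(\rho^{\alpha-2}\dot\rho)_x$. The derivative of $\frac12\int\rho v^2$ is $\int\rho v(\dot v+uv_x)$. Taking $v=u$ and $v=u+Q$, we find that the first two terms of \eqref{defE} contribute
\[
-\frac12\int\rho^\alpha u_x^2-\int\rho\Big(u+\frac Q2\Big)(\Psi_x+\varepsilon u).
\]
The other three contribute $\int(\Psi+I'(\rho))\dot\rho=\int\rho u(\Psi_x+\frac\varepsilon2Q)$. Adding, we get
\[
\dot\E=-\frac12\int\rho^\alpha u_x^2-\varepsilon\int\rho u^2-\frac12\int\rho Q\Psi_x .
\]
Now $\rho Q=\rho^\alpha\ell_x$ and $G=\rho^{\beta+1}\big(\ell_{xx}+(1+\frac\beta2)\ell_x^2\big)$. An integration by parts gives
\[
\int\rho Q\Psi_x=\gamma a^2\int\rho^{\gamma+\alpha-1}\ell_x^2+\int\rho^s(\ell_{xx}+\alpha\ell_x^2)\Big(\ell_{xx}+\big(1+\tfrac\beta2\big)\ell_x^2\Big).
\]
We conclude by \eqref{orth}, since $(\alpha-\frac s3)(1+\frac\beta2-\frac s3)=\kappa$.
\end{proof}

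\begin{remark}\label{same D}
The first three terms of \eqref{defD} are those of \cite[Proposition 3.2]{DPS}. For $s=0$ we have $Y=\ell_{xx}$ and $\kappa=\frac12\alpha(1-\alpha)$, so the last term agrees as well. For $s\neq0$ the capillary part is written there as one half of
\[
\frac4{s^2}\int\big|(\rho^{s/2})_{xx}\big|^2+c(\alpha,\beta)\int\big|(\rho^{s/4})_x\big|^4,\qquad c(\alpha,\beta)=\frac{64}{s^4}\Big[(\alpha-\beta-1)(1-\alpha)-\frac{\beta s}3\Big].
\]
By \eqref{orth} with $\lambda=\lambda'=s/2$, this equals $\int\rho^s(Y^2+\kappa'\ell_x^4)$ with $\kappa'=\frac{s^2}{36}+\frac{s^4}{256}c(\alpha,\beta)$. Expanding gives $18\kappa'=-(2\alpha-\beta)^2+5(2\alpha-\beta)-4=18\kappa$. So the two functionals coincide.
\end{remark}

\begin{lemma}\label{coercive}
Assume \eqref{SCC} and \eqref{NV}, and let $L>0$.
\begin{itemize}
\item[(a)] The set $\{z\in\X:\E(z)\le L\}$ is contained in some $B_R$.
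\item[(b)] On $B_R\cap Z_1$ we have $\|z\|_1^2\le C(R)(1+\D[z])$.
\item[(c)] If \eqref{T} holds, the set $\{z\in\X:\D[z]\le L\}$ is compact in $\X_{1,0}$.
\end{itemize}
\end{lemma}

\begin{proof}
We begin with two observations. For $z\in\X$ the mass constraint makes $\ell$ vanish somewhere, so
\begin{equation}\label{ftc}
\max\ell\le\int_{\{\rho>1\}}|\ell_x|\,dx,\qquad-\min\ell\le\int_{\{\rho<1\}}|\ell_x|\,dx .
\end{equation}
Moreover, $\int\ell_{xx}\ell_x^2=0$ implies $\|Y\|_{L^2}\ge\|\ell_{xx}\|_{L^2}$. Since $\ell_x$ also vanishes somewhere,
\begin{equation}\label{second}
\|\ell_x\|_{L^\infty}^2\le\|\ell_{xx}\|_{L^2}^2\le2\,\|\rho^{-s}\|_{L^\infty}\D[z].
\end{equation}

(a) The entropy controls $\int\rho u^2$, $\int\rho Q^2=\int\rho^{2\alpha-1}\ell_x^2$ and $\int\rho^{\beta+2}\ell_x^2$. On $\{\rho>1\}$ we have $|\ell_x|\le\rho|Q|$, and $\int\rho|Q|\le(\int\rho Q^2)^{1/2}$. On $\{\rho<1\}$, by \eqref{NV}, one of the weights $\rho^{2\alpha-1}$, $\rho^{\beta+2}$ is at least $1$. So \eqref{ftc} bounds $\|\ell\|_{L^\infty}$, and the same three integrals then bound $\|z\|_0$.

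(b) On $B_R$ we have $\|u_x\|_{L^2}^2\le C\D[z]$ and $\|\ell_x\|_{L^2}\le C$. Since $\theta_{xx}=b(\ell_{xx}+\frac{\beta+1}2\ell_x^2)$, inequality \eqref{second} gives $\|\theta_{xx}\|_{L^2}^2\le C\D[z]$.

(c) Let $\D[z]\le L$. Since $\gamma+\alpha-1\ge0$, the pressure term in \eqref{defD} and \eqref{ftc} bound $\rho$ from above. As $s\le0$, this bounds $\rho^{-s}$, and \eqref{second} gives $\|\ell\|_{H^2}\le C(L)$. Thus $\rho$ is also bounded from below, and the first two terms of \eqref{defD} give $\|u\|_{H^1}\le C(L)$. Any sequence in the sublevel set therefore has a subsequence along which $(\ell,u)$ converges weakly in $H^2\times H^1$ and strongly in $C^1\times C$. The limit defines a point of $\X$, and the convergence holds in $\X_{1,0}$. Each term of $\D$ is the squared $L^2$ norm of a weakly convergent sequence, so $\D\le L$ at the limit.
\end{proof}

\section{Local monotonicity and applications}\label{Sec4}

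\subsection{The monotonicity inequality}
For $0<\eta\le\frac12$, $z=(\theta,u)$ and $\tilde z=(\tilde\theta,\tilde u)$, put
\[
\langle z,\tilde z\rangle=\int\big(\theta\tilde\theta+U[z]\cdot S\,U[\tilde z]\big),\qquad S=\begin{pmatrix}1&\eta\\ \eta&1\end{pmatrix}.
\]
This is a scalar product on $Z_0$, with $\frac12\|z\|_0^2\le\langle z,z\rangle\le\frac32\|z\|_0^2$. The following lemma is the heart of the proof. It holds for all values of the exponents. The vector $e$ will be the difference of two solutions after their forcings have been subtracted.

\begin{lemma}\label{key}
For every $R\ge1$ there are $\eta\in(0,\frac12]$ and $c,C>0$ such that, for all $z,\bar z\in B_R\cap Z_2$ and $e\in Z_1$,
\begin{equation}\label{monotone}
\langle F(z)-F(\bar z),e\rangle\le-c\|e\|_1^2+C\big(1+\|\bar z\|_1^2\big)\big(\|e\|_0^2+\|z-\bar z-e\|_1^2\big).
\end{equation}
\end{lemma}

\begin{proof}
On $B_R$ the values of $\theta$ lie in a fixed compact subinterval of $J$. There all coefficients are bounded and Lipschitz, and $b,m$ are bounded away from zero. For $\zeta\in\R^2$,
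\[
M\zeta\cdot S\zeta=\eta b\,\zeta_1^2+\eta m\,\zeta_1\zeta_2+(m-\eta b)\zeta_2^2\ge\frac{\eta b}2\zeta_1^2+\Big(m-\eta b-\frac{\eta m^2}{2b}\Big)\zeta_2^2 .
\]
We may therefore fix $\eta$ and $c>0$ such that $M\zeta\cdot S\zeta\ge2c|\zeta|^2$ on that interval.

Write $e=(e^1,e^2)$ and $\Delta=\|z-\bar z-e\|_1+\|\bar z\|_1\|z-\bar z\|_0$. By \eqref{structure} and an integration by parts,
\begin{align*}
\langle F(z)-F(\bar z),e\rangle={}&-\int M(\theta)U[e]_x\cdot S\,U[e]_x\\
&-\int\Big(M(\theta)U[z-\bar z-e]_x+\big(M(\theta)-M(\bar\theta)\big)U[\bar z]_x\Big)\cdot S\,U[e]_x\\
&+\int\Big(\big(F^1(z)-F^1(\bar z)\big)e^1+\big(N(z)-N(\bar z)\big)\cdot S\,U[e]\Big).
\end{align*}
The first line is at most $-2c\|U[e]_x\|_{L^2}^2\le-2c\|e\|_1^2+4c\|e\|_0^2$. The second is at most $C\Delta\|e\|_1$, because $\|\theta-\bar\theta\|_{L^\infty}\le C\|z-\bar z\|_0$. For the third, take a product of the form \eqref{monomial}. On $B_R$ the factor $f(\theta)g_0$ is bounded in $L^2$ and is Lipschitz from $Z_0$ to $L^2$. Hence
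\begin{align*}
\|f(\theta)g_0g_1-f(\bar\theta)\bar g_0\bar g_1\|_{L^1}
&\le\|f(\theta)g_0\|_{L^2}\|g_1-\bar g_1\|_{L^2}+\|f(\theta)g_0-f(\bar\theta)\bar g_0\|_{L^2}\|\bar g_1\|_{L^2}\\
&\le C\big(\|z-\bar z\|_1+\|z-\bar z\|_0\|\bar z\|_1\big)\le C\big(\|e\|_1+\Delta\big).
\end{align*}
Also, $\|e^1\|_{L^\infty}+\|U[e]\|_{L^\infty}\le C\|e\|_0^{1/2}\|e\|_1^{1/2}$ by the one-dimensional interpolation inequality. Collecting the three lines and using Young's inequality,
\begin{align*}
\langle F(z)-F(\bar z),e\rangle&\le-2c\|e\|_1^2+4c\|e\|_0^2+C\Delta\|e\|_1+C\|e\|_0^{1/2}\|e\|_1^{3/2}\\
&\le-c\|e\|_1^2+C\big(\|e\|_0^2+\Delta^2\big).
\end{align*}
Since $\|z-\bar z\|_0\le\|e\|_0+\|z-\bar z-e\|_1$, this implies \eqref{monotone}.
\end{proof}

\subsection{Pathwise theory}
In this subsection a \emph{forcing} is a deterministic path $\xi=(0,w)$ with $w\in C([0,\infty);H^2)$ and $w(0)=0$. Let $\Pi$ be either the identity or the projection $\Pi_n$ onto the Fourier modes of order at most $n$. A \emph{$\Pi$-solution} on $[0,T]$ is a path $z\in C([0,T];Z_1)\cap L^2(0,T;Z_2)$ with values in $\cO$ such that
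\[
z(0)=\Pi z(0),\qquad z(t)=z(0)+\int_0^t\Pi F(z)\,dt'+\xi(t).
\]
When $\Pi$ is the identity this is \eqref{abstract}, and we speak of a \emph{solution}.

\begin{proposition}\label{stability}
Let $z,\bar z$ be $\Pi$-solutions on $[0,T]$ with forcings $\xi,\bar\xi$ and values in $B_R$. Suppose that $\int_0^T\|\bar z\|_1^2\,dt\le\Lambda$. Then
\begin{gather}
\sup_{[0,T]}\|z-\bar z\|_0^2+\int_0^T\|z-\bar z\|_1^2\,dt\le K\Big(\|z(0)-\bar z(0)\|_0^2+\sup_{[0,T]}\|\xi-\bar\xi\|_1^2\Big),\label{stab}\\
\sup_{[0,T]}\|\bar z\|_1^2+\int_0^T\big(\|\bar z\|_2^2+\|F(\bar z)\|_0^2\big)dt\le K'.\label{reg}
\end{gather}
Here $K\ge1$ depends only on $R$, $\Lambda$ and an upper bound for $T$. The constant $K'$ depends in addition on upper bounds for $\|\bar z(0)\|_1$ and $\sup_{[0,T]}\|\bar\xi\|_2$. Neither depends on $\Pi$.
\end{proposition}

\begin{proof}
Put $e=(z-\xi)-(\bar z-\bar\xi)$ and $\delta=\sup_{[0,T]}\|\xi-\bar\xi\|_1$. By \eqref{growth}, $e\in H^1(0,T;Z_0)$. Moreover $\Pi e=e$, and $\Pi$ is symmetric for $\langle\cdot,\cdot\rangle$, since this scalar product has constant coefficients. Lemma \ref{key} gives
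\[
\frac12\frac d{dt}\langle e,e\rangle=\langle F(z)-F(\bar z),e\rangle\le-c\|e\|_1^2+C\big(1+\|\bar z\|_1^2\big)\big(\langle e,e\rangle+\delta^2\big),
\]
and \eqref{stab} follows from Gronwall's lemma.

The translate $\bar z(t,\cdot+y)$ is a $\Pi$-solution with values in $B_R$ and forcing $\bar\xi(t,\cdot+y)$. Take it as $z$ in \eqref{stab}, divide by $y^2$ and let $y\to0$. We obtain
\[
\sup_{[0,T]}\|\bar z_x\|_0^2+\int_0^T\|\bar z_x\|_1^2\,dt\le K\Big(\|\bar z(0)\|_1^2+\sup_{[0,T]}\|\bar\xi\|_2^2\Big).
\]
Together with $\|\bar z\|_0\le R$ and \eqref{growth}, this is \eqref{reg}.
\end{proof}

\begin{proposition}\label{local}
For every $z_0\in\cO\cap Z_1$ and every forcing $\xi$, equation \eqref{abstract} has a unique maximal solution, defined on an interval $[0,T_*)$. It has the following properties.
\begin{itemize}
\item[(i)] If $z$ stays in some $B_R$ and $\int_0^{T_*}\|z\|_1^2\,dt<\infty$, then $T_*=\infty$.
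\item[(ii)] Fix $T>0$ and measure the distance between data by $\|z_0-\bar z_0\|_0+\sup_{[0,T]}\|\xi-\bar\xi\|_1$. The data with $T_*>T$ form an open set, on which $(z_0,\xi)\mapsto z\in C([0,T];Z_0)$ is continuous.
\end{itemize}
\end{proposition}

\begin{proof}
\emph{Uniqueness.} Two solutions on a compact time interval lie in a common $B_R$, so \eqref{stab} applies.

\emph{Existence.} Choose $r,R$ so that the closed ball of $Z_0$ with centre $z_0$ and radius $r$ lies in $B_R$, and let $n$ be so large that $\|\Pi_nz_0-z_0\|_0\le r/2$. The $\Pi_n$-solution $z_n$ starting from $\Pi_nz_0$ is found by solving a finite-dimensional ordinary differential equation for $z_n-\xi$. It exists at least up to the first time $t_n$ at which
\[
t=1,\qquad\text{or}\qquad\|z_n(t)-z_0\|_0=r,\qquad\text{or}\qquad\int_0^t\|z_n\|_1^2\,dt'=1 .
\]
On $[0,t_n]$ the bound \eqref{reg} holds with $K'$ independent of $n$. Hence
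\[
\|z_n(t_n)-z_0\|_0\le\frac r2+\sqrt{K't_n}+\|\xi(t_n)\|_0,\qquad\int_0^{t_n}\|z_n\|_1^2\,dt\le K't_n ,
\]
which forces $t_n\ge t_0$ for some $t_0>0$ independent of $n$. By \eqref{reg}, $z_n-\xi$ is bounded in $L^2(0,t_0;Z_2)\cap H^1(0,t_0;Z_0)$. By (F1), a subsequence of $z_n$ converges in $C([0,t_0];Z_0)\cap L^2(0,t_0;Z_1)$ to a path $z\in C([0,t_0];Z_1)\cap L^2(0,t_0;Z_2)$ with values in $B_R$. Then $M(\theta_n)U[z_n]_x$ and all products \eqref{monomial} converge in $L^1((0,t_0)\times\T)$. Testing with trigonometric polynomials shows that $z$ solves \eqref{abstract}. A solution can be restarted at a time $t_1$ with the forcing $\xi(t_1+\cdot)-\xi(t_1)$, and this yields the maximal solution.

\emph{Proof of} (i). If $T_*<\infty$, then \eqref{reg} holds uniformly for $T<T_*$. By (F1), $z$ extends to an element of $C([0,T_*];Z_1)$, with $z(T_*)\in B_R$. Restarting at $T_*$ contradicts maximality.

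\emph{Proof of} (ii). Let $\bar z$ be a solution on $[0,T]$, and choose $r,R$ so that the closed $r$-neighbourhood of $\bar z([0,T])$ in $Z_0$ lies in $B_R$. Let $K$ be the constant given by $R$, $T$ and $\Lambda=\int_0^T\|\bar z\|_1^2\,dt$. Take data $(z_0,\xi)$ so close to those of $\bar z$ that the right-hand side of \eqref{stab} is less than $r^2$. As long as $\|z-\bar z\|_0\le r$, estimate \eqref{stab} applies and makes this inequality strict. By continuity in time, $z$ stays in $B_R$ and satisfies \eqref{stab} on every compact subinterval of $[0,T]\cap[0,T_*)$ starting at $0$. If $T_*\le T$, this contradicts (i). So $T_*>T$, and \eqref{stab} gives the continuity.
\end{proof}

\subsection{Global solutions}
We now let $w$ be the Wiener process of Section \ref{Sec2} and solve \eqref{abstract} path by path. By Proposition \ref{local}(ii), $T_*$ is a stopping time and $z$ is adapted on $[0,T_*)$. The next proposition thus completes the proof of Theorem \ref{wp}.

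\begin{proposition}\label{global}
Assume \eqref{noise}, \eqref{SCC} and \eqref{NV}, and let $z_0\in\X$. Then $T_*=\infty$ almost surely, and
\begin{equation}\label{entropy ineq}
\mathbb E\Big[\E(z(t))+\int_0^t\D[z]\,dt'\Big]\le\E(z_0)+\frac t2\|\sigma\|_{L^\infty}^2,\qquad t\ge0 .
\end{equation}
\end{proposition}

\begin{proof}
For $t<T_*$ put $X(t)=\E(z(t))+\int_0^t\D[z]\,dt'$, which is continuous and nonnegative. For $L>\E(z_0)$ let $\tau_L=\inf\{t<T_*:X(t)\ge L\}$, with $\inf\emptyset=\infty$. If $T_*<\infty$, then $X$ is unbounded, by Lemma \ref{coercive}(a),(b) and Proposition \ref{local}(i). In that case $\tau_L<T_*$.

The stopped process $z(t\wedge\tau_L)$ is therefore an It\^o process in $Z_0$, and by Lemma \ref{coercive}(a) it stays in a deterministic $B_R$. Cutting off the coefficients in \eqref{defE} outside a neighbourhood of $\Theta([R^{-1},R])$ does not change $\E$ near $B_R$, and it produces a function to which (F2) applies. By Proposition \ref{entropy identity},
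\[
X(t\wedge\tau_L)=\E(z_0)+\frac12\int_0^{t\wedge\tau_L}\sum_k\Big(\int\rho\sigma_k^2\Big)dt'+\sum_k\int_0^{t\wedge\tau_L}\Big(\int\rho\big(u+\tfrac12Q\big)\sigma_k\Big)\dd W^k .
\]
The stochastic integrand is bounded in $\ell^2(\mathbb N)$, and $\sum_k\int\rho\sigma_k^2\le\|\sigma\|_{L^\infty}^2$ because the mass is $1$. Consequently
\[
L\,\mathbb P(T_*\le t)\le L\,\mathbb P(\tau_L\le t)\le\mathbb E\,X(t\wedge\tau_L)\le\E(z_0)+\frac t2\|\sigma\|_{L^\infty}^2 .
\]
Letting $L\to\infty$, we get $T_*=\infty$ almost surely. Then $\tau_L\to\infty$, and Fatou's lemma gives \eqref{entropy ineq}.
\end{proof}

\section{Invariant measures}\label{Sec5}

\subsection{Regularity of the Markov semigroup}

\begin{lemma}\label{feller}
Assume \eqref{noise}, \eqref{SCC} and \eqref{NV}. Then $(\cP_t)_{t\ge0}$ is a Markov semigroup, and each $\cP_t$ maps $C_b(\X_{1,0})$ into itself.
\end{lemma}

\begin{proof}
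Write $z(t)=\Phi_t(z_0,w)$. By Propositions \ref{local}(ii) and \ref{global}, $\Phi_t$ is continuous on an open set which, for each $z_0\in\X$, contains $(z_0,w)$ almost surely. So $\cP_t$ preserves bounded Borel functions, by Fubini's theorem, and bounded continuous functions, by dominated convergence. Uniqueness gives
\[
\Phi_{t'+t}(z_0,w)=\Phi_t\big(\Phi_{t'}(z_0,w),\,w(t'+\cdot)-w(t')\big).
\]
The shifted path has the law of $w$ and is independent of $\mathcal F_{t'}$. This is the Markov property, and it implies $\cP_{t'+t}=\cP_{t'}\cP_t$.
\end{proof}

\subsection{Proof of the main result}
Let $z$ be the solution starting from the state of rest $(\rho_0,u_0)=(1,0)$, whose entropy is zero. For Borel sets $A\subset\X_{1,0}$ define
\[
\nu_T(A)=\frac1T\int_0^T\mathbb P(z(t)\in A)\,dt .
\]
By \eqref{entropy ineq},
\begin{equation}\label{average}
\int_\X\D\,d\nu_T\le\frac12\|\sigma\|_{L^\infty}^2\qquad\text{for all }T>0 .
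\end{equation}
The sets $\{\D\le L\}$ are compact in $\X_{1,0}$ by Lemma \ref{coercive}(c), so Markov's inequality shows that $(\nu_T)$ is tight. By (F3), there are $T_j\to\infty$ such that $\nu_{T_j}$ converges weakly to a probability measure $\nu$ on $\X_{1,0}$.

Let $\phi\in C_b(\X_{1,0})$ and $t\ge0$. The semigroup property gives
\[
\Big|\int_\X(\cP_t\phi-\phi)\,d\nu_T\Big|=\frac1T\Big|\int_T^{T+t}\mathbb E\,\phi(z(t'))\,dt'-\int_0^t\mathbb E\,\phi(z(t'))\,dt'\Big|\le\frac{2t}T\sup_\X|\phi| .
\]
By Lemma \ref{feller} the function $\cP_t\phi-\phi$ is bounded and continuous. We may thus pass to the limit along $T_j$, and $\nu$ is invariant.

Finally, the sets $\{\D>L\}$ are open. By (F3), Fatou's lemma and \eqref{average},
\[
\int_\X\D\,d\nu=\int_0^\infty\nu(\D>L)\,dL\le\liminf_{j\to\infty}\int_0^\infty\nu_{T_j}(\D>L)\,dL\le\frac12\|\sigma\|_{L^\infty}^2 .
\]
This is \eqref{main bound}, and Theorem \ref{main} is proved. \qed

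\begin{thebibliography}{99}

\bibitem{ABS} P. Antonelli, D. Bresch and S. Spirito, \emph{Global weak solutions of the Navier-Stokes-Korteweg equations in one dimension}, arXiv:2502.17147 (2025).

\bibitem{BDD} S. Benzoni-Gavage, R. Danchin and S. Descombes, \emph{On the well-posedness for the Euler-Korteweg model in several space dimensions}, Indiana Univ. Math. J. \textbf{56} (2007), 1499--1579.

\bibitem{Bill} P. Billingsley, \emph{Convergence of Probability Measures}, 2nd ed., Wiley, 1999.

\bibitem{BD} D. Bresch and B. Desjardins, \emph{Existence of global weak solutions for a 2D viscous shallow water equations and convergence to the quasi-geostrophic model}, Comm. Math. Phys. \textbf{238} (2003), 211--223.

\bibitem{CGT} M. Coti Zelati, N. Glatt-Holtz and K. Trivisa, \emph{Invariant measures for the stochastic one-dimensional compressible Navier-Stokes equations}, Appl. Math. Optim. \textbf{83} (2021), 1487--1522.

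\bibitem{DD} R. Danchin and B. Desjardins, \emph{Existence of solutions for compressible fluid models of Korteweg type}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{18} (2001), 97--133.

\bibitem{DZ} G. Da Prato and J. Zabczyk, \emph{Stochastic Equations in Infinite Dimensions}, 2nd ed., Cambridge University Press, 2014.

\bibitem{DPS} D. Donatelli, L. Pescatore and S. Spirito, \emph{Invariant measures for the one-dimensional stochastic Navier-Stokes-Korteweg equations}, arXiv:2606.07423 (2026).

\bibitem{GL} P. Germain and P. G. LeFloch, \emph{Finite energy method for compressible fluids: the Navier-Stokes-Korteweg model}, Comm. Pure Appl. Math. \textbf{69} (2016), 3--61.

\bibitem{Kot} M. Kotschote, \emph{Strong solutions for a compressible fluid model of Korteweg type}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{25} (2008), 679--696.

\bibitem{LM} J.-L. Lions and E. Magenes, \emph{Non-Homogeneous Boundary Value Problems and Applications}, Vol. I, Springer, 1972.

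\bibitem{LR} W. Liu and M. R\"ockner, \emph{SPDE in Hilbert space with locally monotone coefficients}, J. Funct. Anal. \textbf{259} (2010), 2902--2922.

\bibitem{Nir} L. Nirenberg, \emph{Remarks on strongly elliptic partial differential equations}, Comm. Pure Appl. Math. \textbf{8} (1955), 649--675.

\bibitem{Pesc} L. Pescatore, \emph{Global unique solvability of the 1D stochastic Navier-Stokes-Korteweg equations}, arXiv:2603.24398 (2026).

\bibitem{Simon} J. Simon, \emph{Compact sets in the space $L^p(0,T;B)$}, Ann. Mat. Pura Appl. (4) \textbf{146} (1987), 65--96.

\end{thebibliography}

\end{document}
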